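\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Opw}{\operatorname{Op^w}}
\newcommand{\Oph}{\operatorname{Op}^{\mathrm w}_h}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\loc}{\mathrm{loc}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\numberwithin{equation}{section}

\title[Besov bound and radiation condition at threshold]
{A short proof of the Besov space bound and the radiation condition at threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

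\begin{document}

\begin{abstract}
We give an elementary proof of Skibsted's low-energy Besov space bound for
Schr\"odinger operators with a slowly decaying negative potential of positive
virial. The dimension is arbitrary, no symmetry is assumed, and local
singularities are allowed. The proof rests on the Rellich--Pohozaev identity and
one scalar differential inequality. The same inequality, combined with
semiclassical measures, yields the characterization of the zero-energy resolvent
by a Sommerfeld radiation condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our subject is the resolvent $R(z)=(H-z)^{-1}$ of $H=-\Delta+V$ on $L^2(\R^d)$,
$d\ge1$, near $z=0$. We work throughout under the hypotheses of \cite{Sk}. Write
$\jx=(1+x^2)^{1/2}$.

\begin{cond}\label{cond}
The potential is a sum $V=V_1+V_2$ of real functions. For some $\mu\in(0,2)$,
$\epsilon_1,\tilde\epsilon_1,\delta>0$ and $R_0\ge1$, and with $s_0=1/2+\mu/4$:
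\begin{enumerate}
\item $V_1\le-\epsilon_1\jx^{-\mu}$.
\item $V_1$ is smooth, and $\partial^\alpha V_1=O(\jx^{-\mu-|\alpha|})$ for every $\alpha$.
\item The virial $W:=-2V_1-x\cdot\nabla V_1$ satisfies $W\ge-\tilde\epsilon_1V_1$.
\item $|V_2(x)|\le C|x|^{-2s_0-\delta}$ for $|x|>R_0$.
\item $V_2\in L^p_\loc$, where $p=2$ if $d\le3$, $p>2$ if $d=4$, and $p=d/2$ if $d\ge5$.
\end{enumerate}
\end{cond}

By Sobolev's inequalities $V$ is $\Delta$-bounded with relative bound zero, so $H$
is self-adjoint on the Sobolev space $H^2$.

Low-energy theory for potentials of this kind goes back to \cite{Ya,Na}. The
limiting absorption principle in weighted spaces is due to Fournais and Skibsted
\cite{FS}. Skibsted \cite{Sk} sharpened it to a Besov space bound and
characterized $R(0+\i0)$ by a radiation condition, extending results of \cite{DS}.
His proof of the bound starts from the main theorem of \cite{FS}, which itself
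uses microlocal estimates. It then establishes three Mourre-type estimates in the
spectral representation of the generator of dilations, and transfers them to
position space by an energy-dependent pseudodifferential calculus and a series of
lemmas on abstract Besov spaces. Ito and Tagawa \cite{IT} recently found a
commutator proof without microlocal analysis. It needs only $V_1\in C^2$, but
assumes that $V_1$ is spherically symmetric and that $V_2$ is bounded.

We give a short proof under the full Condition \ref{cond}. No result of
\cite{FS} or \cite{Sk} is used.

\subsection{Results}

\subsubsection{Resolvent bounds}

Fix $\theta\in(0,\pi)$ and $\lambda_0>0$, and put
\[
\Gamma_\theta=\{z\in\C : 0<|z|\le\lambda_0,\ 0<\arg z<\theta\},\qquad
f_\lambda=(\lambda+\jx^{-\mu})^{1/2}.
\]
Let $F(\cdot)$ denote a characteristic function, $F_0=F(|x|<1)$ and
$F_j=F(2^{j-1}\le|x|<2^j)$ for $j\ge1$. The Besov space $B=B(|x|)$ and its dual
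have the norms
\[
\|v\|_B=\sum_{j\ge0}2^{j/2}\|F_jv\|,\qquad \|u\|_{B^*}=\sup_{j\ge0}2^{-j/2}\|F_ju\|,
\]
where $\|\cdot\|$ is the $L^2$ norm. The main theorem is \cite[Theorem 1.3]{Sk}.

\begin{thm}[Besov space bound]\label{thm:besov}
Under Condition \ref{cond},
\[
\sup_{z\in\Gamma_\theta}\big\|f_{|z|}^{1/2}R(z)f_{|z|}^{1/2}\big\|_{\mathcal B(B,B^*)}<\infty.
\]
\end{thm}

For the proof we add to $V$ an absorbing potential of size $tf_{|z|}^2$, cut the
source off at $\jx f_{|z|}\approx1/t$, and differentiate a single matrix element
with respect to $t$. The Besov norm appears as the integral of one coefficient in
the resulting differential inequality. The part $V_2$ contributes another
integrable coefficient, so it needs no Fredholm theory. Apart from standard facts
on Sobolev spaces, the only external input is unique continuation.

The differential inequality method is Mourre's \cite{Mo}. Our absorbing family
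and the estimate \eqref{eq:quad} are variants of those in \cite[Section 3]{FS};
see also \cite{Ri}. The idea of reaching a Besov space by letting the vectors
depend on $t$ is due to Boutet de Monvel and Georgescu, see
\cite[Chapter 7]{ABG}, and \cite{MRT} for a version with a weakly conjugate
operator. What we add is the use of an energy-dependent cutoff in position space,
which removes the conjugate operator from the argument, and the treatment of $V_2$
by Lemma \ref{lem:V2}.

\subsubsection{Sommerfeld radiation condition}

Let $B^\mu=\jx^{-\mu/4}B$. The norm of its dual is equivalent to
$\sup_{R\ge1}R^{-s_0}\|F(|x|\le R)u\|$, and $(B^\mu)^*_0$ consists of those
$u\in L^2_\loc$ for which $R^{-s_0}\|F(|x|\le R)u\|\to0$ as $R\to\infty$. Let
$L^2_{-\infty}=\bigcup_s\jx^sL^2$ and
\[
K=\frac{\epsilon_1\tilde\epsilon_1}{2-\mu},\qquad
a_0=\frac{\jx^\mu\xi^2}{K},\qquad
b_0=\frac{\jx^{\mu/2-1}\,x\cdot\xi}{\sqrt K}.
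\]
For $\sigma\in(0,1]$ we call $u\in L^2_{-\infty}$ \emph{$\sigma$-outgoing} if
\begin{equation}\label{eq:rad}
\Opw\big(\chi_-(a_0)\tilde\chi_-(b_0)\big)u\in(B^\mu)^*_0
\quad\text{for all }\chi_-\in C_c^\infty(\R),\ \tilde\chi_-\in C_c^\infty((-\infty,\sigma)).
\end{equation}
Here $\Opw$ is the Weyl quantization. The second result is
\cite[Theorem 1.4]{Sk}, together with the existence statement preceding it.

\begin{thm}[Outgoing solution]\label{thm:somm}
Suppose Condition \ref{cond} and let $v\in B^\mu$.
\begin{enumerate}
\item[i)] As $z\to0$ in $\Gamma_\theta$, $R(z)v$ has a weak-star limit $R(0+\i0)v$
in $(B^\mu)^*$. This limit solves $Hu=v$ and is $1$-outgoing.
\item[ii)] If $u\in L^2_{-\infty}$ solves $Hu=v$ in the sense of distributions and
is $\sigma$-outgoing for some $\sigma\in(0,1]$, then $u=R(0+\i0)v$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:besov} is proved in Section \ref{sec:bounds}, and Theorem
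\ref{thm:somm} is deduced in Section \ref{sec:somm}. There semiclassical measures,
used in the spirit of \cite{Bu}, replace the iterated propagation estimates of
\cite{Sk}. We do not discuss the weighted refinements of \eqref{eq:rad} in
\cite[Section 3]{Sk}.

\section{Resolvent bounds}\label{sec:bounds}

In this section $\lambda\in[0,\lambda_0]$ and $f=f_\lambda$. Constants $c,C>0$ do
not depend on $\lambda$, $z$ or the parameter $t$ below. Fix a smooth
$\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$, and
let $\chi_S(x)=\chi(|x|/S)$. Put
\[
\|w\|_E=\|\nabla w\|+\|fw\|,\qquad Dw=x\cdot\nabla w+\tfrac{d-2}2w.
\]
Note that
\begin{equation}\label{eq:basic}
\jx f\ge1,\qquad W+\lambda\ge cf^2,\qquad \|\jx^{-1}Dw\|\le C\|w\|_E,
\end{equation}
and that $\jx|V_2|\le C\jx^{-\delta}f$ for $|x|>R_0$.

We use elliptic regularity in the following form. If $w,Hw\in L^2_\loc$, then
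$w\in H^2_\loc$, and the $H^2$ norm of $w$ on a ball is bounded by the $L^2$ norms
of $w$ and $Hw$ on the doubled ball. Indeed, by duality and interpolation
$H+\i:H^k\to H^{k-2}$ is an isomorphism for $k=0,1,2$, and one applies this twice
to cutoffs of $w$. It follows that for $w\in H^2$
\begin{equation}\label{eq:V2}
\|\jx V_2w\|\le C\|F(|x|\le2R_0)(H-\lambda)w\|+C\|\jx^{-\delta}fw\|.
\end{equation}
Moreover $V$ has form bound zero, and $|V|\le Cf^2$ for $|x|>R_0$. Hence
\begin{equation}\label{eq:energy}
\|\nabla w\|^2\le2\Re\langle w,(H-\lambda)w\rangle+C\|fw\|^2.
\end{equation}

\subsection{The virial identity and two consequences}

The first lemma is the Rellich--Pohozaev identity. It contains no complex
conjugates.

\begin{lemma}\label{lem:virial}
Let $w\in H^2_\loc$ with $\|w\|_E<\infty$. Let $U$ be a complex $C^1$ function near
$\supp w$, with $|U|+|x\cdot\nabla U|=O(f^2)$ on $\supp w$. If $g=-\Delta w+Uw$
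satisfies $g\,Dw\in L^1$, then
\[
-\int(2U+x\cdot\nabla U)\,w^2=2\int g\,Dw.
\]
\end{lemma}

\begin{proof}
Let $Y=(\nabla w\cdot\nabla w+Uw^2)\,x-2(Dw)\nabla w$. Differentiation gives
\[
\operatorname{div}Y=2g\,Dw+(2U+x\cdot\nabla U)w^2.
\]
Since $\jx^{-1}Y\in L^1$, we have $\int\chi_S\operatorname{div}Y\to0$ as
$S\to\infty$.
\end{proof}

The next two lemmas serve only to handle $V_2$. The first of them is a case of
\cite[Theorem 2.4]{FS}. We include a short proof by regularized weights, a device
familiar from \cite{FH} and also used in \cite{IT}.

We need unique continuation \cite{JK}: \emph{if $d\ge3$, $Q\in L^{d/2}_\loc(\R^d)$,
and $w\in H^2_\loc(\R^d)$ satisfies $|\Delta w|\le|Qw|$ and vanishes on a non-empty
open set, then $w=0$.} For $d\le2$ and $Q\in L^2_\loc$ the same follows by adding
dummy variables to reach dimension three.

\begin{lemma}\label{lem:noeig}
If $w\in H^2_\loc$, $\|w\|_E<\infty$ and $(H-\lambda)w=0$, then $w=0$.
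\end{lemma}

\begin{proof}
We may take $w$ real. Let $r=|x|$, $\phi=(1-\chi_{R_0})w$ and $g=(H-\lambda)\phi$.
Then $g\in L^2$ is supported in $R_0\le r\le2R_0$. For $m,S\ge1$ put
\[
k=m(1+r/S)^{-\delta},\qquad \omega=\exp\int_{2R_0}^r\frac{k(s)}s\,\d s,\qquad
\psi=\omega\phi.
\]
The weight $\omega$ is bounded, so $\|\psi\|_E<\infty$. With $a=rk'-k^2$ we have
\[
-\Delta\psi+(V_1-\lambda+r^{-2}a)\psi=\omega g-V_2\psi-2kr^{-2}D\psi.
\]
Lemma \ref{lem:virial} and completion of the square give
\begin{align*}
\int\Big(W+2\lambda-\frac{a'}r\Big)\psi^2
&=2\int(\omega g-V_2\psi)D\psi-4\int\frac k{r^2}(D\psi)^2\\
&\le\int\frac{r^2}{4k}(\omega g-V_2\psi)^2.
\end{align*}
Now $|a'/r|\le C_mr^{-2}\min(1,r/S)$, which is at most $W/2$ on $\{r\ge1\}$ once
$S$ exceeds some $S(m)$. Also $k\ge m(2r)^{-\delta}$ for $r\ge1$, and $\omega\le1$
on $\supp g$. Thus for $S>S(m)$
\[
\|f\psi\|^2\le Cm^{-1}\big(\|g\|^2+\|f\psi\|^2\big),
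\]
with $C$ independent of $m$ and $S$. For large $m$ this gives $\|f\psi\|\le\|g\|$.
Letting $S\to\infty$ we obtain $\|(r/2R_0)^mf\phi\|\le\|g\|$ for all large $m$. So
$w=0$ for $r>2R_0$, and unique continuation applies.
\end{proof}

\begin{lemma}\label{lem:V2}
There is $\kappa\in(0,1]$ such that for all $w\in H^2$ and $S\ge R_0$
\[
\|\jx V_2w\|\le C\|\jx F(|x|\le2S)(H-\lambda)w\|+CS^{-\kappa}\|w\|_E.
\]
\end{lemma}

\begin{proof}
We first show that for compactly supported $\psi\in H^2$
\begin{equation}\label{eq:apriori}
\|\psi\|_E\le C\|\jx(H-\lambda)\psi\|.
\end{equation}
We may take $\psi$ real. Lemma \ref{lem:virial} with $U=V_1-\lambda$ reads
\[
\int(W+2\lambda)\psi^2=2\int\big((H-\lambda)\psi-V_2\psi\big)D\psi.
\]
By \eqref{eq:basic}--\eqref{eq:energy} this implies
\begin{equation}\label{eq:fred}
\|\psi\|_E\le C\|\jx(H-\lambda)\psi\|+C\|\jx^{-\delta}f\psi\|.
\end{equation}
If \eqref{eq:apriori} fails, there are $\lambda_n\to\lambda$ and $\psi_n$ with
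$\|\nabla\psi_n\|+\|f_{\lambda_n}\psi_n\|=1$ and
$\|\jx(H-\lambda_n)\psi_n\|\to0$. The sequence is bounded in $H^2_\loc$, so a
subsequence converges in $L^2_\loc$. Its limit vanishes by Lemma \ref{lem:noeig}.
Then $\|\jx^{-\delta}f_{\lambda_n}\psi_n\|\to0$ along the subsequence,
contradicting \eqref{eq:fred}.

Apply \eqref{eq:apriori} to $\psi=\jx^{-\kappa}\chi_Sw$, where
$0<\kappa\le\min(1,\delta)$. We have
\[
\big|(H-\lambda)\psi-\jx^{-\kappa}(H-\lambda)\chi_Sw\big|
\le C\kappa\jx^{-1}(|\nabla\psi|+f|\psi|).
\]
For small $\kappa$ this error is absorbed by the left side of \eqref{eq:apriori}.
Commuting $\chi_S$ through $H$, we get
\[
\|f\psi\|\le C\|\jx^{1-\kappa}(H-\lambda)\chi_Sw\|
\le C\|\jx\chi_S(H-\lambda)w\|+CS^{-\kappa}\|w\|_E.
\]
Finally $\|\jx^{-\delta}fw\|\le\|f\psi\|+S^{-\kappa}\|fw\|$, and \eqref{eq:V2}
completes the proof.
\end{proof}

\subsection{Proof of the Besov space bound}\label{sec:proof}

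Let $z\in\Gamma_\theta$ and $\lambda=|z|$. Put $M=W+2z$ and
$t_0=\frac16\sin\theta$. For $0\le t\le t_0$ we have
$\frac12\Im z+2t\Re z\ge t|z|$, as one sees by considering $\Re z\ge0$ and
$\Re z<0$ separately. Hence
\begin{equation}\label{eq:sign}
\Im(z+\i tM)\ge c\,(\Im z+tf^2).
\end{equation}
So $G_t=(H-z-\i tM)^{-1}$ exists, $G_0=R(z)$ and $\partial_tG_t=\i G_tMG_t$. The
adjoint of $H-z-\i tM$ is its complex conjugate. Therefore the bilinear form
$\int v_1G_tv_2$ is symmetric.

Let $v\in L^2$ be real and compactly supported. With $\rho=\jx f\ge1$ define
\[
v_t=\chi(2t\rho/t_0)\,v,\qquad w=G_tv_t,\qquad \Phi(t)=\int v_tw,\qquad
\varphi=|\Phi|^{1/2}.
\]
Then $\Phi(0)=\int vR(z)v$ and $\Phi(t_0)=0$. Setting
$\ell(t)=\|\jx F(t\rho\le1)v\|$, we have
\begin{equation}\label{eq:ell}
\|\jx v_t\|+\|f^{-1}\partial_tv_t\|\le C\ell(t).
\end{equation}
Below $0<t\le t_0$.

\medskip\noindent\emph{Step I: size of $w$.}
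Multiply the equation $(H-z-\i tM)w=v_t$ by $\bar w$ and integrate. The right side
gives $\bar\Phi$. By \eqref{eq:sign} the imaginary part bounds
$\Im z\,\|w\|^2+t\|fw\|^2$, and by \eqref{eq:energy} the real part then bounds
$\|\nabla w\|$. We obtain
\begin{equation}\label{eq:quad}
\Im z\,\|w\|^2+t\|w\|_E^2\le C\varphi^2.
\end{equation}
Since $|z-\lambda|\le\Im z/\cos(\theta/2)$, it follows that
\[
\|(H-\lambda)w-v_t\|=\|(z-\lambda+\i tM)w\|\le C\varphi.
\]
Apply Lemma \ref{lem:V2} with $S=R_0t^{-1/4}$ and put $\gamma=\kappa/4\le1/4$. Then
\begin{equation}\label{eq:V2w}
\|\jx V_2w\|\le C\big(\ell+S\varphi+S^{-\kappa}t^{-1/2}\varphi\big)
\le C\big(\ell+t^{\gamma-1/2}\varphi\big).
\end{equation}

\medskip\noindent\emph{Step II: the differential inequality.}
By symmetry $\Phi'=2\int w\,\partial_tv_t+\i\int Mw^2$. Use Lemma \ref{lem:virial}
with $U=V_1-z-\i tM$ and $g=v_t-V_2w$. Here
\[
-(2U+x\cdot\nabla U)=M+\i tM_1,\qquad M_1:=2M+x\cdot\nabla W=O(f^2).
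\]
This gives
\[
\Phi'=2\int w\,\partial_tv_t+2\i\int(v_t-V_2w)Dw+t\int M_1w^2.
\]
By \eqref{eq:basic} and \eqref{eq:ell},
$|\Phi'|\le C(\ell+\|\jx V_2w\|)\|w\|_E+Ct\|w\|_E^2$. Inserting \eqref{eq:quad} and
\eqref{eq:V2w}, we arrive at
\begin{equation}\label{eq:diff}
|\Phi'|\le Ct^{-1/2}\ell\,\varphi+Ct^{\gamma-1}\varphi^2.
\end{equation}

\medskip\noindent\emph{Step III: integration.}
For $\varepsilon>0$ the Lipschitz function
$\varphi_\varepsilon=(|\Phi|+\varepsilon)^{1/2}$ satisfies
$|\varphi_\varepsilon'|\le Ct^{-1/2}\ell+Ct^{\gamma-1}\varphi_\varepsilon$ and
$\varphi_\varepsilon(t_0)=\varepsilon^{1/2}$. Gronwall's inequality and
$\varepsilon\to0$ give $\sup\varphi\le C\int_0^1t^{-1/2}\ell\,\d t$.

On the support of $F_j$ we have $\jx\asymp2^j$ and
$f\asymp m_j:=(\lambda+2^{-j\mu})^{1/2}$. This shell contributes to $\ell(t)$ only
if $t\le C(2^jm_j)^{-1}$. Consequently
\begin{equation}\label{eq:bound}
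\sup_{0\le t\le t_0}\varphi(t)\le C\sum_{j\ge0}2^j\|F_jv\|\,(2^jm_j)^{-1/2}
\le C\|f^{-1/2}v\|_B.
\end{equation}
In particular $|\int vR(z)v|\le C\|f^{-1/2}v\|_B^2$. Polarizing the symmetric form
and splitting into real and imaginary parts, we get
\[
\Big|\int v_1R(z)v_2\Big|\le C\|f^{-1/2}v_1\|_B\|f^{-1/2}v_2\|_B
\]
for all compactly supported $v_1,v_2\in L^2$. Such functions are dense in $B$, so
Theorem \ref{thm:besov} is proved. \qed

\medskip
The following by-product is needed in the next section.

\begin{corollary}\label{cor:approx}
Let $L\ge1$ and $0<t\le t_0/(2L)$, and let $v_1,v_2\in L^2$ be supported in
$\{\rho\le L\}$. Then $t\|G_tv_1\|_E^2\le C\|f^{-1/2}v_1\|_B^2$ and
\[
\Big|\int v_1(R(z)-G_t)v_2\Big|\le C(tL)^\gamma\|f^{-1/2}v_1\|_B\|f^{-1/2}v_2\|_B.
\]
\end{corollary}

\begin{proof}
It suffices to treat a real $v=v_1=v_2$. The cutoff in the definition of $\Phi$
equals one on $\supp v$ for all parameter values in $[0,t]$. So the first bound
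follows from \eqref{eq:quad} and \eqref{eq:bound}. For the second, integrate
\eqref{eq:diff} over $(0,t)$, using \eqref{eq:bound} and
$\ell\le\|\jx v\|\le CL^{1/2}\|f^{-1/2}v\|_B$.
\end{proof}

\section{Sommerfeld radiation condition at zero energy}\label{sec:somm}

From now on $\|\cdot\|_E$ is taken with $\lambda=0$. To a radius $R\ge1$ we
associate
\[
h=R^{\mu/2-1},\qquad u^R(y)=R^{d/2-s_0}u(Ry).
\]
Since $f_{|z|}\ge f_0$, Theorem \ref{thm:besov} shows that $R(z):B^\mu\to(B^\mu)^*$
is bounded uniformly in $z\in\Gamma_\theta$.

\subsection{The boundary value}

\begin{lemma}\label{lem:limit}
For $v\in B^\mu$ the weak-star limit $u=R(0+\i0)v$ exists, $Hu=v$, and
$\|u\|_{(B^\mu)^*}\le C\|v\|_{B^\mu}$. If $v$ has compact support, then for small
$t>0$ there is $w_t\in H^2_\loc$ such that
\begin{equation}\label{eq:wt}
(H-\i tW)w_t=v,\qquad t\|w_t\|_E^2\le C_v.
\end{equation}
Moreover, for all large $R$ and all $t\le t_0h/6$,
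\begin{equation}\label{eq:close}
R^{-s_0}\|F(|x|\le R)(u-w_t)\|\le C_v(t/h)^\gamma.
\end{equation}
\end{lemma}

\begin{proof}
Let $\supp v\subset\{|x|\le R\}$, $t\le t_0h/6$ and $|z|\le R^{-\mu}$. Then
$\rho\le3/h$ for $|x|\le R$, so Corollary \ref{cor:approx} applies with $L=3/h$.

By its first bound and elliptic regularity, $G_tv$ is bounded in $H^2_\loc$ as
$z\to0$, and every limit point satisfies \eqref{eq:wt}. The difference $w$ of two
limit points obeys
\[
t\int\chi_SW|w|^2=\Im\int\bar w\,\nabla\chi_S\cdot\nabla w\to0\quad(S\to\infty),
\]
so $w=0$. Thus $G_tv$ converges in $L^2_\loc$ to a function $w_t$.

The second bound of the corollary gives
\[
R^{-s_0}\|F(|x|\le R)(R(z)-G_t)v\|\le C_v(t/h)^\gamma.
\]
As $t$ can be arbitrarily small, $R(z)v$ is Cauchy in $L^2_\loc$ for $z\to0$, and
\eqref{eq:close} holds. The remaining assertions follow by density from the uniform
bound on $R(z)$.
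\end{proof}

\subsection{Semiclassical measures at infinity}

Let $\Omega\subset\R^d\setminus\{0\}$ be open and let $R=R_j\to\infty$. By the
Arzel\`a--Ascoli theorem we may assume that $R^\mu V_1(Ry)\to U(y)$ in
$C^\infty(\R^d\setminus\{0\})$. Then $|U|\le C|y|^{-\mu}$ and
\begin{equation}\label{eq:Winf}
R^\mu W(Ry)\to W_\infty:=-2U-y\cdot\nabla U\ge(2-\mu)K|y|^{-\mu}.
\end{equation}
Put $p=\eta^2+U(y)$ and $\{p,q\}=2\eta\cdot\nabla_yq-\nabla U\cdot\nabla_\eta q$.
Suppose that $(u_j)$ is bounded in $L^2_\loc(\Omega)$ and that, for some
$\tau\ge0$,
\begin{equation}\label{eq:scaled}
\big(-h^2\Delta+R^\mu V(Ry)-\i\tau hR^\mu W(Ry)\big)u_j=0
\end{equation}
on each compact subset of $\Omega$ for large $j$. On such sets
$R^\mu V_2(Ry)=O(hR^{-\delta})=o(h)$.

We use the standard facts on semiclassical measures, see
\cite[Theorems 5.2--5.4]{Zw}. Along a subsequence there is a Radon measure
$\nu\ge0$ on $\Omega\times\R^d$ such that
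$\langle\phi u_j,\Oph(q)\phi u_j\rangle\to\int q\,\d\nu$ for all
$q\in C_c^\infty(\Omega\times\R^d)$. Here $\phi\in C_c^\infty(\Omega)$ equals one
near the projection of $\supp q$. Furthermore:
\begin{enumerate}
\item[(a)] $\supp\nu\subset\{p=0\}$.
\item[(b)] $\int\{p,q\}\,\d\nu=2\tau\int W_\infty q\,\d\nu$ for
$q\in C_c^1(\Omega\times\R^d)$.
\item[(c)] For $\phi\in C_c^\infty(\Omega)$ we have
$\int\phi|u_j|^2\to\int\phi\,\d\nu$ and
$\int\phi\,\bar u_j(-\i h\nabla u_j)\to\int\phi\,\eta\,\d\nu$.
\end{enumerate}
Properties (a) and (b) come from inserting \eqref{eq:scaled} into the product and
the commutator of $\Oph(q)$ with $-h^2\Delta+R^\mu V_1(Ry)$. Since the potentials
converge in $C^\infty$, their dependence on $j$ does not affect this. Property (c)
holds because $h^2\Delta u_j$ is bounded in $L^2_\loc(\Omega)$, so that no mass
escapes to $\eta=\infty$.

We now express \eqref{eq:rad} in these terms. Let
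$e=\chi_-(a_0)\tilde\chi_-(b_0)$. As $R\to\infty$, the symbols
$e_R(y,\eta)=e(Ry,R^{-\mu/2}\eta)$ converge with all derivatives, locally uniformly
in $y\ne0$, to
\[
e_\infty=\chi_-(|y|^\mu\eta^2/K)\,\tilde\chi_-(b),\qquad
b:=K^{-1/2}|y|^{\mu/2-1}y\cdot\eta.
\]
Take $\phi,\tilde\phi\in C_c^\infty(\Omega)$ with $\tilde\phi=1$ near $\supp\phi$,
and put $T_R=\phi\,\Oph(\tilde\phi e_R)\,\tilde\phi$. These operators are uniformly
bounded on $L^2$, and the composition formula gives
\begin{equation}\label{eq:T}
\|T_Ru_j\|^2\to\int|\phi\,e_\infty|^2\,\d\nu.
\end{equation}
For every $u\in L^2_{-\infty}$ we have
\begin{equation}\label{eq:local}
\big\|\phi\,(\Opw(e)u)^R-T_Ru^R\big\|\to0\quad\text{as }R\to\infty.
\end{equation}
Indeed, integration by parts bounds the kernel of $\Opw(e)$ by
$C_N(1+f_0(\frac{x+x'}2)|x-x'|)^{-N}$ for every $N$. The difference in
\eqref{eq:local} involves this kernel only where $|x|\le CR$ and
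$|x-x'|\ge c(R+|x'|)$, and there it is $O((R+|x'|)^{-N(1-\mu/2)})$. The kernel
bound also shows that $\Opw(e)u\in L^2_\loc$.

\subsection{Existence and uniqueness of the outgoing solution}

\begin{proof}[Proof of Theorem \ref{thm:somm} i)]
It remains to show that $u=R(0+\i0)v$ is $1$-outgoing. Take
$\Omega=\R^d\setminus\{0\}$, $\phi=1$ on $\{1\le|y|\le2\}$ and
$\supp\tilde\phi\subset\{|y|\le4\}$. By \eqref{eq:local} and summation over dyadic
shells it suffices to prove $\|T_Ru^R\|\to0$. Since
$\|T_Ru^R\|\le C\|v\|_{B^\mu}$, we may assume that $v$ has compact support.

Fix a small $\tau>0$. By \eqref{eq:close}, used with radius $4R$,
\[
\|T_Ru^R\|\le\|T_R(w_{\tau h})^R\|+C_v\tau^\gamma.
\]
So it is enough to show that the first term on the right tends to zero for each
such $\tau$. Along any sequence $R_j\to\infty$ the functions $u_j=(w_{\tau h})^R$
satisfy \eqref{eq:scaled}, and by \eqref{eq:wt}
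\[
\int(R^{-2}+y^2)^{-\mu/2}|u_j|^2\,\d y\le C_v/\tau.
\]
Pass to a subsequence with measure $\nu$. Then $\int|y|^{-\mu}\d\nu<\infty$ by (c).
In view of \eqref{eq:T} we only need $\nu(\{b<1\})=0$.

Consider the $C^1$ function
\[
J=K|y|^{2-\mu}-(y\cdot\eta)_+^2,
\]
which is positive exactly where $b<1$. Since $\{p,y\cdot\eta\}=2p+W_\infty$, it
follows from \eqref{eq:Winf} that on $\{p=0\}$
\[
\{p,J\}=2(2-\mu)K|y|^{-\mu}\,y\cdot\eta-2(y\cdot\eta)_+W_\infty\le0.
\]
Given $\varepsilon>0$, let $\beta$ be smooth, bounded and non-decreasing, with
$\beta=0$ on $(-\infty,\varepsilon]$ and $\beta>0$ elsewhere. The support of
$q=\beta(J)\chi_S(y)$ meets $\{p=0\}$ in a compact subset of $\Omega\times\R^d$. So
(b) applies to $q$, by (a). As $|\eta|\le C|y|^{-\mu/2}$ on $\supp\nu$, we get
\[
2\tau\int W_\infty\beta(J)\chi_S\,\d\nu\le\int\beta(J)\,|2\eta\cdot\nabla\chi_S|\,\d\nu
\le CS^{\mu/2-1}\int|y|^{-\mu}\,\d\nu.
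\]
Letting $S\to\infty$ gives $\nu(\{J>\varepsilon\})=0$. Hence $\nu(\{b<1\})=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:somm} ii)]
By i) we may subtract $R(0+\i0)v$ and assume $Hu=0$. Then $u\in H^2_\loc$. Suppose
$u\ne0$, and let $N(R)$ be the $L^2$ norm of $u^R$ on $\{1/2\le|y|\le3\}$.

For $R\ge2R_0$, Caccioppoli's inequality gives
$\|F(R\le|x|\le2R)\nabla u\|\le CR^{s_0-\mu/2}N(R)$. Therefore
$\|H\chi_Ru\|_{B^\mu}\le CN(R)$. Letting $z\to0$ in $\chi_Ru=R(z)(H-z)\chi_Ru$, we
obtain from Theorem \ref{thm:besov}
\[
\|\chi_Ru\|_{(B^\mu)^*}\le CN(R).
\]
Thus $N(R)\ge c>0$ for large $R$, and $\|F(|y|\le1)u^R\|\le CN(R)$.

Since $\|F(|x|\le R)u\|$ grows at most polynomially, there is a sequence
$R_j\to\infty$ with $\|F(|x|\le5R_j)u\|\le C\|F(|x|\le R_j)u\|$. The functions
$u_j=u^{R_j}/N(R_j)$ are then bounded in $L^2(\Omega)$, where
$\Omega=\{1/4<|y|<5\}$, and they satisfy \eqref{eq:scaled} with $\tau=0$. Let $\nu$
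be the measure of a subsequence. By (c) and the normalization, $\nu$ gives positive
mass to $\{1/3\le|y|\le4\}$. By \eqref{eq:rad}, \eqref{eq:T}, \eqref{eq:local} and
$N(R_j)\ge c$, we have $b\ge\sigma$ on $\supp\nu$. In particular $y\cdot\eta>0$
there.

Choose a radial $\vartheta\in C_c^\infty(\R^d)$ with
$\supp\nabla\vartheta\subset\Omega$, such that $\partial_r\vartheta\le0$ everywhere
and $\partial_r\vartheta<0$ on $\{1/3\le|y|\le4\}$. Then
$\int\nabla\vartheta\cdot\eta\,\d\nu<0$. On the other hand $V$ is real and $Hu=0$,
so $\Im\int\bar u_j\nabla\vartheta\cdot\nabla u_j=0$. By (c) this gives
$\int\nabla\vartheta\cdot\eta\,\d\nu=0$, a contradiction.
\end{proof}

\begin{thebibliography}{MRT}

\bibitem[ABG]{ABG} W. Amrein, A. Boutet de Monvel, V. Georgescu,
\emph{$C_0$-groups, commutator methods and spectral theory of $N$-body
Hamiltonians}, Birkh\"auser, 1996.

\bibitem[Bu]{Bu} N. Burq, \emph{Semi-classical estimates for the resolvent in
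nontrapping geometries}, Int. Math. Res. Not. (2002), 221--241.

\bibitem[DS]{DS} J. Derezi\'nski, E. Skibsted, \emph{Quantum scattering at low
energies}, J. Funct. Anal. \textbf{257} (2009), 1828--1920.

\bibitem[FH]{FH} R. Froese, I. Herbst, \emph{Exponential bounds and absence of
positive eigenvalues for $N$-body Schr\"odinger operators}, Comm. Math. Phys.
\textbf{87} (1982), 429--447.

\bibitem[FS]{FS} S. Fournais, E. Skibsted, \emph{Zero energy asymptotics of the
resolvent for a class of slowly decaying potentials}, Math. Z. \textbf{248} (2004),
593--633.

\bibitem[IT]{IT} K. Ito, T. Tagawa, \emph{Low-energy resolvent estimates for slowly
decaying attractive potentials}, arXiv:2601.01102.

\bibitem[JK]{JK} D. Jerison, C. E. Kenig, \emph{Unique continuation and absence of
positive eigenvalues for Schr\"odinger operators}, Ann. of Math. \textbf{121}
(1985), 463--494.

\bibitem[Mo]{Mo} E. Mourre, \emph{Absence of singular continuous spectrum for
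certain self-adjoint operators}, Comm. Math. Phys. \textbf{78} (1981), 391--408.

\bibitem[MRT]{MRT} M. M\u antoiu, S. Richard, R. Tiedra de Aldecoa, \emph{The method
of the weakly conjugate operator: Extensions and applications to operators on
graphs and groups}, arXiv:0810.1529.

\bibitem[Na]{Na} S. Nakamura, \emph{Low energy asymptotics for Schr\"odinger
operators with slowly decreasing potentials}, Comm. Math. Phys. \textbf{161}
(1994), 63--76.

\bibitem[Ri]{Ri} S. Richard, \emph{Some improvements in the method of the weakly
conjugate operator}, Lett. Math. Phys. \textbf{76} (2006), 27--36.

\bibitem[Sk]{Sk} E. Skibsted, \emph{Sommerfeld radiation condition at threshold},
arXiv:1106.4654.

\bibitem[Ya]{Ya} D. Yafaev, \emph{The low energy scattering for slowly decreasing
potentials}, Comm. Math. Phys. \textbf{85} (1982), 177--196.

\bibitem[Zw]{Zw} M. Zworski, \emph{Semiclassical analysis}, Graduate Studies in
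Mathematics 138, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
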